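# Irrelevance of weak disorder at the critical point of the three-dimensional O(∞) ferromagnet

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the $O(N)$ ferromagnet on $\mathbb Z^3$ at $N=\infty$, with independent, identically distributed couplings in $[1-\varepsilon,1+\varepsilon]$. Its state is described by a Schrödinger operator whose potential is fixed by one nonlinear, nonlocal constraint per site. Without disorder this is the spherical model, whose critical behavior is not that of mean field theory. The Harris criterion predicts that weak disorder leaves the critical exponents unchanged.

We prove this prediction for every law of the couplings, once $\varepsilon$ is below an absolute constant. The magnetization, the susceptibility, the correlation length and the critical two-point function obey the power laws of the pure model up to constant factors. The main ingredient is a moment bound on the local magnetization, divided by its mean, which is uniform up to the critical point.

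## 1. Introduction

### 1.1. Motivation, informal statement and optimality of the result

Let each edge of $\mathbb Z^3$ carry a coupling $J(x,y)>0$, and set
$$L_Jf(x):=\sum_{y\sim x}J(x,y)\big(f(x)-f(y)\big).$$
The $O(N)$ ferromagnet has spins $S_x\in\mathbb R^N$ with $|S_x|^2=N$ and energy $-\sum J(x,y)\,S_x\cdot S_y-h\sqrt N\sum S_x^1$. For $N=\infty$, its state at temperature $T$ and field $h>0$ is given by the saddle point equations
$$G=(L_J+V)^{-1},\qquad m(x)=h\sum_yG(x,y),\qquad m(x)^2+T\,G(x,x)=1 .\tag{1.1}$$
Here $V(x)$ is the Lagrange multiplier of the constraint at $x$, $m$ is the local magnetization, and $TG$ is the transverse two-point function. We refer to [22, 16] for constant couplings and to [17, 20] for general ones. We take (1.1) as the definition of the model.

If $J\equiv1$, then $V$ is constant and (1.1) is the spherical model. Its critical temperature is $T_0=1/\beta_0$, where $\beta_0:=L_1^{-1}(0,0)$, and its critical exponents are
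$$\hat\beta=\tfrac12,\qquad\hat\gamma=2,\qquad\hat\delta=5,\qquad\hat\nu=1,\qquad\hat\eta=0 .\tag{1.2}$$
Mean field theory would give $\hat\gamma=1$, $\hat\delta=3$ and $\hat\nu=1/2$.

Now let the couplings be i.i.d. in $[1-\varepsilon,1+\varepsilon]$. Harris [13] compared their fluctuation $\varepsilon\xi^{-d/2}$ over one correlation length $\xi$ with the distance $\xi^{-1/\hat\nu}$ to the critical point. He concluded that weak disorder should not change the exponents if $d\hat\nu>2$. Here $d\hat\nu=3$.

This argument ignores rare regions. For every $\varepsilon>0$, the critical system contains arbitrarily large regions that are locally ordered or locally disordered. Moreover, $V$ depends on all couplings, $L_J+V$ has to be inverted at the edge of its spectrum, and no symmetry locates the critical temperature.

We show that (1.2) nevertheless holds for all small $\varepsilon$ (Theorem 2.1). Our upper and lower bounds agree up to constants, so they also exclude logarithmic corrections. We make no claim about finite $N$ or strong disorder.

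### 1.2. Discussion of earlier works

Chayes, Chayes, Fisher and Spencer [8] proved the bound $\hat\nu\ge2/d$ for a finite-size correlation length in a large class of disordered systems. This addresses the half of the criterion in which disorder is relevant. Irrelevance has been proved for pinning models by Alexander [1] and Toninelli [23]. For the planar Ising model, Gallone and Mastropietro [9] treat weak quasi-periodic couplings, and the recent preprint [19] obtains convergence of interfaces to $\mathrm{SLE}_3$ for weak two-valued random couplings. We know of no earlier proof of irrelevance for a three-dimensional spin system below its upper critical dimension.

Equations of the type (1.1) with disorder have been studied in physics since Hertz, Fleishman and Anderson [15]; see also Hastings [14]. The closest work is that of Burioni, Cassi and Destri [7]. They argue that on an inhomogeneous graph the singularities at $N=\infty$ are governed by the spectral dimension, which suggests (1.2) in our setting. A proof has to control the multipliers $V$ uniformly up to the critical point. Proposition 2.1 provides this control.

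We use several tools from stochastic homogenization. Naddaf and Spencer [18] and Gloria and Otto [11] bound fluctuations through derivatives with respect to single edges. From [11] we take the representation of these derivatives by a Green function, and the device of making them uniform in the value of the edge by a differential inequality. Random minimal radii for large-scale regularity are due to Armstrong and Smart [3]. Gloria, Neukamm and Otto [10] estimate such a radius by a sensitivity bound that involves the radius itself. The iteration over scales in Section 5.3 is of the type introduced by Avellaneda and Lin [4].

The difficulty here is that the relevant conductances are part of the unknown, have no uniform ellipticity, and respond to the disorder through a nonlocal operator. We overcome it with an energy inequality, (4.3), that requires no ellipticity. It makes the sensitivity only *logarithmic* in the minimal radius.

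We use the following notation:

- $\langle\cdot\rangle$ is the expectation over the couplings, and $\operatorname{var}[\cdot]$ is the variance;
- $B_r(y)=\{x\in\mathbb Z^3:|x-y|\le r\}$, $B_r=B_r(0)$, and $(f)_B$ is the average of $f$ over $B$;
- $\|\cdot\|_p$ is the norm of $\ell^p(\mathbb Z^3)$, and nonnegative functions are identified with measures;
- $c$, $C$ and the constants in $\lesssim$, $\gtrsim$, $\sim$ are absolute, unless a subscript indicates a dependence;
- $\ell_0$ is a large absolute integer, which leaves room for cut-off functions on the lattice.

## 2. Main results

### 2.1. General framework

**Definition 2.1.** Couplings are *admissible* if they take values in $[1-\varepsilon,1+\varepsilon]$, where $\varepsilon\le1/2$. Random couplings are always admissible and i.i.d. A *solution* of (1.1) is given by a bounded $V$ such that the spectrum of $L_J+V$ lies in $(0,\infty)$.

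**Lemma 2.1 (Existence and uniqueness).** *For $T,h>0$ and admissible $J$, (1.1) has exactly one solution. The function $\log m\in\ell^\infty$ is nondecreasing in $J$ and smooth in $(J,T,h)$, with bounds that are uniform in $J$ and locally uniform in $(T,h)$.*

By uniqueness, $m$ is stationary and its law is invariant under the symmetries of the lattice.

**Definition 2.2.** We set
$$M:=\langle m(0)\rangle,\quad\xi:=(M/h)^{1/2},\quad\tau:=1/\xi,\quad\beta:=1/T,\quad s:=\beta M^2,$$
$$\phi:=m/M,\qquad u:=\log\phi,\qquad a(x,y):=J(x,y)\phi(x)\phi(y),\qquad k:=\tau^2\phi .$$
The operator $\mathcal L:=L_a+k$ has bilinear form $\mathcal E$ and Green function $g(x,y)=g_x(y)$. We write $\mathcal E(f)=\mathcal E(f,f)$ and
$$\Gamma(f)(y):=\sum_{z\sim y}a(y,z)\big(f(y)-f(z)\big)^2+k(y)f(y)^2 .$$
The number $M$ is held fixed whenever we vary a realization of $J$.

Since $(L_J+V)\phi=\tau^2$, we have $\phi\,(L_J+V)(\phi f)=\mathcal Lf$. Thus (1.1) becomes
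$$G(x,y)=\phi(x)\phi(y)g(x,y),\qquad\phi(x)^2\big(s+g(x,x)\big)=\beta .\tag{2.1}$$
The maximum principle and $\mathcal L1=k$ give
$$0<g(x,y)\le g(y,y),\qquad\sum_yg(x,y)k(y)=1 .\tag{2.2}$$

**Lemma 2.2.** *For every $\Lambda$ there is $\delta\in(0,\beta_0/2)$ such that, if $\varepsilon$, $h$ and $|\beta-\beta_0|$ are at most $\delta$, then $\xi\ge\Lambda$ and $m^2\le1/2$ for all admissible $J$.*

From now on we work in this *window* of parameters, with $\Lambda$ a large absolute constant. By (2.1),
$$g(x,x)\sim\phi(x)^{-2},\qquad s\lesssim1 .\tag{2.3}$$

### 2.2. Statement of the main result

**Theorem 2.1.** *There is $\varepsilon_0>0$ with the following property. For every law of the couplings with $\varepsilon\le\varepsilon_0$, there is $T_c$ with $|T_c-T_0|\le\varepsilon T_0$ such that, for $|T-T_c|\le c$ and $0<h\le c$,*
$$\xi^{-1}\sim(T-T_c)+h^{2/5}\qquad\text{if }T\ge T_c,\tag{2.4}$$
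$$M^2\sim(T_c-T)+h^{2/5}\qquad\text{if }T\le T_c .\tag{2.5}$$
*In the same range, for all $x\in\mathbb Z^3$,*
$$\frac{\mathbf 1_{\{|x|\le c\xi\}}}{1+|x|}\lesssim\langle G(0,x)\rangle\lesssim\frac{(1+|x|/\xi)^{-6}}{1+|x|}.\tag{2.6}$$

**Remark 2.1.** By (2.6), $\xi$ is comparable to the second moment correlation length of $\langle G\rangle$. The proof also shows that $M$ and $\xi$ are monotone in $h$. Hence
$$\lim_{h\downarrow0}M\sim(T_c-T)^{1/2}\quad(T\le T_c),\qquad M\sim h^{1/5}\quad(T=T_c),$$
$$\lim_{h\downarrow0}M/h=\lim_{h\downarrow0}\xi^2\sim(T-T_c)^{-2}\quad(T>T_c).$$
Together with (2.6) at $T_c$, these are the five exponents (1.2).

The main ingredient is that $\phi$ stays of order one as $M\to0$ and $\xi\to\infty$. We quantify this by a minimal radius.

**Definition 2.3.** Let $F:=\phi^{30}+\phi^{-30}$ and $\ell\ge\ell_0$.

- A site $y$ is *$\ell$-good* if $(F)_{B_r(y)}\le4$ for all integers $r\ge\ell$.
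- A site $x$ is *$\ell$-regular* if every $y$ is $\max\{\ell,\sqrt{\ell|y-x|}\}$-good.
- $\ell_*(x)$ is the smallest integer $\ell\ge\ell_0$ for which $x$ is $\ell$-regular.

If $x$ is $\ell$-regular, then by the triangle inequality every $y$ is $2(\ell+\sqrt{\ell|y-x|})$-regular. Also, $F\lesssim\ell_*^3$. In expectations of stationary fields we omit the site.

**Proposition 2.1.** *For every $q<\infty$ there is $\varepsilon(q)>0$ such that, for $\varepsilon\le\varepsilon(q)$ and throughout the window,*
$$\langle\ell_*^q\rangle\lesssim_q1,\qquad\langle(\phi-1)^2\rangle\lesssim\varepsilon^2 .$$

We use only finitely many values of $q$, and we choose $\varepsilon_0$ last.

### 2.3. Structure of the proof and statement of the auxiliary results

For a function $X$ of the couplings, let $X^e$ be its value after $J(e)$ is resampled, and let $\mathbb E'$ be the average over the new value. Set
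$$\mathcal V[X]:=\sum_e\mathbb E'(X-X^e)^2,\qquad\mathcal V_+[X]:=\sum_e\mathbb E'(X-X^e)_+^2 .$$

**Lemma 2.3 (Concentration; [5] and [6, Proposition 1, Theorem 2]).** *Let $X$ be square integrable. Then $\operatorname{var}[X]\le\langle\mathcal V_+[X]\rangle$, and $\langle|X-\langle X\rangle|^q\rangle\lesssim_q\langle\mathcal V[X]^{q/2}\rangle$ for $q\ge2$. If $\mathcal V_+[X]\le v$ almost surely, then $\mathbb P(X>\langle X\rangle+t)\le e^{-t^2/(4v)}$ for $t>0$.*

The references treat finitely many variables. The countable case follows by conditioning on finitely many edges, using Jensen's inequality and martingale convergence.

To apply Lemma 2.3 we linearize (2.1). Define
$$\Pi(x,y):=\frac{\phi(x)^2}{2\beta}\Gamma(g_x)(y),\qquad\rho:=\sum_{n\ge0}\Pi^n,\qquad b(y,z):=g(y,z)^2+2s\,g(y,z).$$
The nonnegative kernel $\rho$ is the Green function of the linearized equation.

**Lemma 2.4 (Sensitivity).** *For all admissible $J$ and all $x,z$,*
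$$\sum_y\rho(x,y)\phi(y)^2b(y,z)=2\beta g(x,z),\tag{2.7}$$
$$\rho(x,z)\le2g(x,z)/g(z,z)\le2 .\tag{2.8}$$
*If admissible couplings $J'$ differ from $J$ only on one edge containing $z$, then*
$$|u'(x)-u(x)|\lesssim\varepsilon\rho(x,z).\tag{2.9}$$

We extract decay of $\rho$ from (2.7). This requires bounds on $g$ that use only spatial averages of $F$.

**Lemma 2.5 (Green function).** *There is $\gamma\in(0,1)$ such that the following holds if $y$ is $\ell$-good and $r\ge\ell$.*

*(i) $(g_z^{9/4})_{B_r(y)}\lesssim r^{-9/4}$ for all $z$.*

*(ii) $g(y,z)\lesssim|y-z|^{-1}(1+\tau|y-z|)^{-6}$ if $|y-z|\ge\ell$.*

*(iii) Let $R\ge2r$ and $H>0$. Suppose that $L_aH=0$ in $B_R(y)$, or that $\mathcal LH=0$ in $B_R(y)$ and $R\le\xi$. Then $H\sim H(y)$ and $|H-H(y)|\lesssim(r/R)^\gamma H(y)$ on $B_r(y)$.*

*(iv) $g(y,z)\gtrsim1/r$ if $|y-z|\le r\le c\xi$.*

The next lemma is the central deterministic estimate. We write $\nu\rho:=\sum_x\nu(x)\rho(x,\cdot)$.

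**Lemma 2.6 (Decay of the sensitivity).** *There is $\alpha\in(0,1)$ such that, if $x$ is $\ell$-regular and $R\ge\ell$,*
$$\sum_y\rho(x,y)^2\lesssim\log\ell,\qquad\sum_{|y-x|\ge R}\rho(x,y)^2\lesssim(\ell/R)^\alpha .\tag{2.10}$$
*Let $\nu\ge0$ be supported on $\ell$-regular sites, and suppose that $\nu(B_t(x))\lesssim\min\{1,t/r\}$ for all $x$ and all $t\ge\ell$. Then*
$$\|\nu\rho\|_2^2\lesssim(\ell/r)^{\alpha/2}\log\ell,\qquad\|\nu\rho\|_\infty\lesssim(\ell/r)^{\alpha/2}.\tag{2.11}$$

Lemmas 2.3–2.6 yield Proposition 2.1. The remaining two lemmas rely on that proposition and assume that $\varepsilon$ is small. The first says that $g$ is close to a Newtonian potential between the scales $1$ and $\xi$.

**Lemma 2.7 (Homogenization).** *There is $\alpha_1\in(0,1/2)$ such that the following holds whenever $\omega=\omega(D):=\max\{1/D,\tau D\}^{\alpha_1}\le c$. There are a number $A\sim1$ and an event $\mathcal G_D$ of probability at least $1-CD^{-10}$ on which all sites of $B_{2D}$ are $\sqrt D$-good and*
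$$\big|\,|y-z|\,g(y,z)-A\big|\lesssim\omega\qquad\text{for }y,z\in B_{2D},\ |y-z|\ge\omega D .\tag{2.12}$$

The response of $M$ to the temperature involves the stationary weight $w(y):=\frac{\phi(y)^2}{2\beta}(k\rho)(y)>0$. By (2.7) and (2.2), $w$ is an equilibrium measure for the kernel $b$:
$$\sum_yw(y)\,b(y,z)=1\qquad\text{for all }z .\tag{2.13}$$
If $w$ concentrated on the rare sites where $\phi$ is very large or very small, the thermal exponents could change. The last lemma excludes this.

**Lemma 2.8.** *If $s\le K\tau$, then $\langle w^2\rangle\lesssim_K\tau^2$.*

## 3. Proofs of the main results

### 3.1. Proof of Proposition 2.1

We construct a random variable $Z$ that controls $\sqrt{\log\ell_*(0)}$ and fluctuates only by $O(\varepsilon)$. We then locate its mean by a continuity argument.

*Step 1. Definition of $Z$.* Let $\theta:=\alpha/10$. For integers $r\ge1$, set
$$X_r(y):=\min\big\{1,\big((F)_{B_r(y)}-3\big)_+\big\},\qquad\bar r(y):=\max\Big\{\ell_0,\ \sup_r r\,X_r(y)^{1/\theta}\Big\}.$$
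Then $y$ is $\ell$-good for every $\ell>\bar r(y)$. With $\lambda(r):=\sqrt{\log r}$, define
$$\Psi(r,y):=2\lambda(r)-\lambda(r+|y|),\qquad Z:=\sup_y\Psi(\bar r(y),y)\ \ge\ Z_0:=\lambda(\ell_0).$$
The function $\Psi$ increases in $r$. We claim that
$$\Psi(r',y')\le\Psi(r,y)\quad\Longrightarrow\quad r'\le r+\sqrt{r|y'-y|}.\tag{3.1}$$
Indeed, let $r'>r$ and $D=|y'-y|$. Since $\lambda$ is increasing and concave,
$$2\lambda(r')-2\lambda(r)\le\lambda(r'+D+|y|)-\lambda(r+|y|)\le\lambda(r'+D)-\lambda(r).$$
Thus $2\lambda(r')\le\lambda(r)+\lambda(r'+D)$. Squaring gives $r'^2\le r(r'+D)$, which implies (3.1).

Since $\Psi(e^{Z^2},0)=Z$, (3.1) yields $\bar r(0)\le e^{Z^2}$ and $\ell_*(0)\lesssim e^{Z^2}$.

*Step 2. If $\langle F\rangle\le5/2$, then $Z$ is almost surely determined by finitely many balls.* For a ball $B$, let $\nu_B:=F\mathbf 1_B/|B|$. By (2.8) and (2.9), changing one edge containing $z$ changes the average of $F$ by
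$$|(F')_B-(F)_B|\lesssim\varepsilon\,(\nu_B\rho)(z).\tag{3.2}$$
For fixed $(T,h)$, $\phi$ is bounded above and below. By (2.8) and (2.2), the row and column sums of $\rho$ are then bounded, so $\rho$ is bounded on $\ell^2$. Hence $\mathcal V[(F)_{B_r}]\lesssim_{T,h}r^{-3}$, and Lemma 2.3 gives $\mathbb P(X_r(y)>0)\le e^{-c(T,h)r^3}$.

A ball $B_r(y)$ can raise $Z$ above $Z_0$ only if $X_r(y)>0$ and $\Psi(r,y)>0$. The second condition forces $|y|<r^4$. By a union bound, the largest radius of such a ball has exponential tails, with constants depending only on $(T,h)$. In particular, $Z$ is square integrable.

*Step 3. If $\langle F\rangle\le5/2$, then almost surely*
$$\mathcal V_+[Z]\lesssim\varepsilon^2 .\tag{3.3}$$
This is trivial if $Z=Z_0$. Otherwise $Z=\Psi(r_*,y)$ for some $y$, where $r_*=\bar r(y)$ is attained at a radius $r\ge r_*$. Thus $X:=X_r(y)=(r_*/r)^\theta$.

By (3.1), $\bar r(y')\le r_*+\sqrt{r_*|y'-y|}$ for all $y'$. Consequently every site of $B:=B_r(y)$ is $\ell$-regular with $\ell:=9\sqrt{r_*r}$. Since $(F)_{B_{r+1}(y)}\le4$, the measure $\nu_B$ has mass $\lesssim1$. By regularity, it gives mass $\lesssim(t/r)^3$ to balls of radius $t\ge\ell$. So (2.11) applies to $\nu_B$.

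For an edge $e$ with an endpoint $z$, set $\delta_e:=C\varepsilon(\nu_B\rho)(z)/X$, with $C$ from (3.2). By (2.11) and the choice of $\theta$,
$$\delta_e\lesssim\varepsilon,\qquad\sum_e\delta_e^2\lesssim\varepsilon^2(r_*/r)^{\alpha/20}\log r\lesssim\varepsilon^2\log r_* .$$
After resampling $e$, the value of $X_r(y)$ is at least $X(1-\delta_e)$. Hence $\bar r^e(y)\ge r_*(1-\delta_e)^{1/\theta}$, and
$$(Z-Z^e)_+\le2\big(\lambda(r_*)-\lambda(\bar r^e(y))\big)_+\le\frac{2\big(\log r_*-\log\bar r^e(y)\big)_+}{\lambda(r_*)}\lesssim\frac{\delta_e}{\sqrt{\log r_*}}.$$
Summing the squares proves (3.3).

*Step 4. Self-improvement.* Assume that
$$\langle F\rangle\le5/2,\qquad\langle Z\rangle\le Z_0+1 .\tag{3.4}$$
By (3.3) and Lemma 2.3, $\mathbb P(Z>Z_0+1+t)\le e^{-ct^2/\varepsilon^2}$. Thus $\langle e^{qZ^2}\rangle\lesssim_q1$, and so $\langle\ell_*^q\rangle\lesssim_q1$, for $\varepsilon\le\varepsilon(q)$. Lemma 2.3, (2.9) and (2.10) now give
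$$\langle(\phi-1)^2\rangle=\operatorname{var}[\phi]\lesssim\varepsilon^2\langle\phi^2\log\ell_*\rangle\lesssim\varepsilon^2 .$$
So (3.4) implies the proposition.

It also implies a strict form of itself. Since $0\le F-2\lesssim|\phi-1|F$, we have $\langle F-2\rangle\lesssim\varepsilon$. By the maximal ergodic theorem,
$$\mathbb P(\bar r(0)>\ell_0)\le\mathbb P\big(\sup\nolimits_r(F-2)_{B_r}>1\big)\lesssim\varepsilon .$$
If $Z>Z_0$, then $\bar r(y)>\max\{\ell_0,|y|^{1/4}\}$ for some $y$. Stationarity and $\langle\bar r^{24}\rangle\lesssim1$ therefore give
$$\mathbb P(Z>Z_0)\lesssim\sum_y\min\{\varepsilon,(1+|y|)^{-6}\}\lesssim\sqrt\varepsilon .$$
Since $\operatorname{var}[Z]\lesssim\varepsilon^2$, it follows that $\langle Z\rangle\le Z_0+C\varepsilon$. For small $\varepsilon$, both inequalities in (3.4) are therefore strict.

*Step 5. Conclusion.* Fix $(T,h)$ and consider the couplings $1+t(J-1)$ for $t\in[0,1]$. By Lemma 2.1, $\langle F\rangle$ and all $X_r(y)$ are continuous in $t$. The tails in Step 2 are uniform in $t$, so $\langle Z\rangle$ is continuous on the closed set where $\langle F\rangle\le5/2$.

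The set of $t$ for which (3.4) holds is thus closed, and by Step 4 it is open in $[0,1]$. It contains $t=0$, where $F\equiv2$ and $Z=Z_0$. Hence it contains $t=1$. ∎

### 3.2. Proof of Theorem 2.1

*Step 1. Proof of (2.6).* On $\{\ell_*(0)\le|x|\}$ we use (2.1), Lemma 2.5(ii) and $\langle\phi^2\rangle\lesssim1$. The complement has probability $\lesssim(1+|x|)^{-7}$, and $G(0,x)^2\le G(0,0)G(x,x)\le\beta^2$. This gives the upper bound.

With probability at least $1/2$, we have $\ell_*(0)\le C$ and $\phi(0),\phi(x)\ge1/2$. Since $\xi$ is large, Lemma 2.5(iv) gives the lower bound.

*Step 2. A differential equation of state.* We show that, as functions of $(\beta,h)$,
$$c_1\,d\beta=ds-c_2\,d\tau,\tag{3.5}$$
where $c_1>0$ and $c_2\sim1$ throughout the window, and $c_1\sim_K1$ where $s\le K\tau$.

Let $\kappa(y):=\sum_zk(z)g(y,z)^2$. We differentiate (2.1) in the form $u=\frac12\log\beta-\frac12\log(s+g(\cdot,\cdot))$. Since $\partial g(x,x)/\partial u(y)=-\Gamma(g_x)(y)$ and $\partial g(x,x)/\partial\tau=-2\kappa(x)/\tau$,
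$$(1-\Pi)\,du=\frac{\phi^2}{2\beta}\Big(\phi^{-2}d\beta-ds+\frac{2\kappa}\tau\,d\tau\Big).$$
We apply $\rho$, multiply by $k$ and take expectations. The left side vanishes because $\langle\phi\rangle=1$. On the right we use $\sum_y\langle f(0,y)\rangle=\sum_y\langle f(y,0)\rangle$, valid for stationary kernels $f$. This gives (3.5) with
$$c_1=\frac{\langle w\phi^{-2}\rangle}{\langle w\rangle},\qquad c_2=\frac{2\langle w\kappa\rangle}{\tau\langle w\rangle}.$$
In the same way, (2.13) multiplied by $k(z)$ gives $\langle w(\kappa+2s)\rangle=\tau^2$.

On $\{\ell_*\le c\xi\}$ we have $\kappa\sim\tau$, by Lemma 2.5(i), (ii), (iv) and Hölder's inequality. In general, (2.13), (2.2) and (2.3) give
$$w\lesssim\phi^4,\qquad\kappa\lesssim\phi^{-2}.\tag{3.6}$$
So the event $\{\ell_*>c\xi\}$ contributes $O(\tau^4)$ to $\langle w\rangle$ and to $\langle w\kappa\rangle$. As $\tau$ is small and $s\lesssim1$, we obtain first $\langle w\rangle\gtrsim\tau^2$, and then
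$$\langle w\kappa\rangle\sim\tau\langle w\rangle,\qquad\langle w\rangle\sim\tau^2/(\tau+s).$$
Thus $c_2\sim1$.

If $s\le K\tau$, Lemma 2.8 gives $\langle w\phi^{\pm2}\rangle\lesssim_K\tau\lesssim_K\langle w\rangle$. Together with $\langle w\rangle^2\le\langle w\phi^2\rangle\langle w\phi^{-2}\rangle$, this yields $c_1\sim_K1$.

We fix an absolute $K$ such that $c_2\le K/2$. From now on we use the coordinates $\beta$ and $\eta:=h\sqrt\beta$, so that $s\tau^4=\eta^2$.

*Step 3. Variation of the field.* At fixed $\beta$ we have $ds=c_2\,d\tau$, so $s$ and $\tau$ both increase with $\eta$. Their limits $s_0(\beta)$ and $\tau_0(\beta)$ as $\eta\downarrow0$ satisfy $s_0\tau_0=0$ and
$$c(\tau-\tau_0)\le s-s_0\le\tfrac K2(\tau-\tau_0).\tag{3.7}$$
Inserting this into $s\tau^4=\eta^2$, we find
$$\tau\sim\tau_0+\eta^{2/5}\ \text{ if }s_0=0,\qquad s\sim s_0+\eta^{2/5}\ \text{ if }\tau_0=0 .\tag{3.8}$$

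*Step 4. Variation of the temperature.* At fixed $\eta$, (3.5) and $s\tau^4=\eta^2$ show that $s$ increases and $\tau$ decreases with $\beta$. Moreover,
$$\partial_\beta(s-\tau)\sim1\qquad\text{as long as }s\le K\tau .\tag{3.9}$$
In particular $s_0$ is nondecreasing. Let $\beta_c=1/T_c:=\sup\{\beta:s_0(\beta)=0\}$. For constant couplings $j$, the spontaneous magnetization is positive exactly when $j\beta>\beta_0$. By monotonicity in $J$, we have $|T_c-T_0|\le\varepsilon T_0$. Thus $\beta_c$ lies in the middle half of the window if $\varepsilon_0$ is small.

By (3.7) and continuity, $s\le K\tau/2$ for all $\beta\le\beta_c$. Since $s_0\tau_0=0$, this gives $s_0(\beta_c)=0$.

Let $\beta(\eta)$ be the first $\beta>\beta_c$ at which $s=K\tau$. Between $\beta_c$ and $\beta(\eta)$ the ratio $s/\tau$ at least doubles, so $\tau$ decreases by a factor of at least $2^{1/5}$. By (3.9),
$$\beta(\eta)-\beta_c\sim\tau(\beta_c,\eta),\tag{3.10}$$
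unless $s<K\tau$ up to the end of the window. The latter is impossible when $\tau(\beta_c,\eta)$ is small, again by (3.9).

Suppose that $\tau_0(\beta_c)>0$. Then $s\le K\tau$ on a fixed interval beyond $\beta_c$, for all small $\eta$. This forces $s_0=0$ on that interval, contrary to the definition of $\beta_c$. Hence $\tau_0(\beta_c)=0$. Integrating (3.9) and letting $\eta\downarrow0$ now gives
$$\tau_0(\beta)\sim\beta_c-\beta\qquad\text{for }\beta\le\beta_c .$$

By (3.8) and (3.10), $\beta(\eta)-\beta_c\sim\eta^{2/5}$ for small $\eta$. At $\beta(\eta)$ we have $s=K\tau\sim\eta^{2/5}$, and (3.7) gives $s/2\le s_0\le s$. Since $s_0$ is monotone,
$$s_0(\beta)\sim\beta-\beta_c\qquad\text{for }0\le\beta-\beta_c\le c .$$
With (3.8), the last two displays prove (2.4) and (2.5). ∎

## 4. Proofs of the estimates on the Green functions

We use two elementary facts. If $\mathcal LH=f$ and $\zeta$ has finite support, then
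$$\mathcal E(\zeta H)=\sum\zeta^2Hf+\sum_{\{x,x'\}}a(x,x')H(x)H(x')\big(\zeta(x)-\zeta(x')\big)^2 .\tag{4.1}$$
This is the Caccioppoli identity; it also holds with $k$ replaced by $0$. Next, for $\lambda>0$,
$$\mathcal E(g_z\wedge\lambda)\le\mathcal E(g_z\wedge\lambda,g_z)\le\lambda .\tag{4.2}$$

### 4.1. Proof of Lemma 2.5

On every ball of radius $\sim r$ contained in $B_{Cr}(y)$, the averages of $\phi^{\pm30}$ and $a^{\pm15}$ are $\lesssim1$.

*Step 1. Proof of (i).* We use the truncation argument of Grüter and Widman [12], as in [11]. Let $f=g_z\wedge\lambda$. The Poincaré–Sobolev inequality, Hölder's inequality and (4.2) give, on $B=B_r(y)$,
$$\big(|f-(f)_B|^5\big)_B^{1/5}\lesssim r\,\big(|\nabla f|^{15/8}\big)_{B_{2r}(y)}^{8/15}\lesssim r\big(r^{-3}\mathcal E(f)\big)^{1/2}\le(\lambda/r)^{1/2}.$$
Summing over the radii $2^jr$, and using that $f$ vanishes at infinity, we get the same bound for $(f)_B$. So the fraction of $B$ on which $g_z>\lambda$ is $\lesssim(\lambda r)^{-5/2}$. This implies (i).

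*Step 2. Proof of (ii).* Let $R=|y-z|$, $t=R/100$, $H=g_y$ and $z'\in B_{R/2}(z)$. Take a cut-off function $\zeta$ equal to $1$ on $B_{t/2}(z')$ and supported in $B_{3t/4}(z')$. Then
$$H(z')=\mathcal E(g_{z'},\zeta H)-\mathcal E(\zeta g_{z'},H)=\sum_{\{x,x'\}}a(x,x')\big(\zeta(x)-\zeta(x')\big)\big(g_{z'}(x)H(x')-g_{z'}(x')H(x)\big).$$
Near the support of $\nabla\zeta$, both $H$ and $g_{z'}$ solve the homogeneous equation, so (4.1) controls their gradients. With $\bar a(x):=\sum_{x'}a(x,x')$, Hölder's inequality and (i) give
$$H(z')\lesssim t\,(\bar ag_{z'}^2)_{B_t(z')}^{1/2}(\bar aH^2)_{B_t(z')}^{1/2}\lesssim(H^{9/4})_{B_t(z')}^{4/9}\lesssim1/R .$$

The zero order term in (4.1) gives $\tau^2(\phi H^2)_{B_t(z')}\lesssim t^{-2}\max_{B_{2t}(z')}H^2$. Hence $(H)_{B_t(z')}\lesssim(\tau R)^{-1}\max_{B_{2t}(z')}H$. Combined with the previous display, this yields
$$H(z')\lesssim(\tau R)^{-4/9}\max_{B_{2t}(z')}H .$$
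Fourteen iterations prove (ii).

*Step 3. Proof of (iii).* We use the Harnack inequality of Andres, Deuschel and Slowik [2, Theorem 1.3]. It states that a positive harmonic function for conductances on a ball of $\mathbb Z^d$ has comparable values on the half ball. The constant is controlled by the averages over the ball of the powers $\pm p$ of the conductances, for any fixed $p>d$. We take $p=5$; by chaining, the shape of the balls is immaterial.

This covers $L_aH=0$. If $\mathcal LH=0$, choose $\lambda\in(0,\pi/3]$ with $2-2\cos\lambda=\tau^2$. Then $H(x)\cos(\lambda n)$ is harmonic on $\mathbb Z^4$ for the horizontal conductances $a$ and the vertical conductances $\phi(x)$, and $\cos(\lambda n)\ge1/2$ for $|n|\le\xi$. So Harnack's inequality holds for $\mathcal L$ on balls of radius at most $\xi$ around which $F$ has bounded average.

The Hölder bound follows by the usual iteration of oscillations over concentric balls, in $\mathbb Z^3$ or $\mathbb Z^4$, with radii between $r$ and $R/2$.

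*Step 4. Proof of (iv).* Let $\zeta$ equal $1$ on $B_{3r}(y)$ and be supported in $B_{4r}(y)$. Let $S=B_{5r}(y)\setminus B_{2r}(y)$. By (i) and (4.1),
$$1=\mathcal E(g_y,\zeta)\lesssim\tau^2r^2+r\max_Sg_y .$$
For $r\le c\xi$, a Harnack chain then gives $g_y\gtrsim1/r$ on all of $S$. Now take $|z'-y|>20r$. By (iii), the solution $g_{z'}/g_{z'}(y)$ is $\sim1$ on $B_{5r}(y)$. Comparing $g_y$ with $c/r$ times this solution gives $g_y\gtrsim1/r$ on $B_{3r}(y)$. ∎

### 4.2. Proof of Lemma 2.6

Write $p(y):=g(x,y)/g(y,y)$. Then $\rho(x,\cdot)\le2p$ by (2.8), and $p\sim\phi^2g_x$ by (2.3).

*Step 1. An energy inequality.* If $f\in\ell^2$ and $f^2\ge g_x$ on a set $S$, then
$$\sum_{y\in S}\rho(x,y)p(y)\lesssim\mathcal E(f)^2 .\tag{4.3}$$
Indeed, let $\vartheta:=\rho(x,\cdot)\phi^2\mathbf 1_S$ and $I:=\sum\vartheta g_x<\infty$. Regard $\vartheta$ as a multiplication operator. Since all terms in (2.7) are nonnegative, its Hilbert–Schmidt norm relative to $\mathcal E$ satisfies
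$$\|\mathcal L^{-1/2}\vartheta\mathcal L^{-1/2}\|_{\rm HS}^2=\sum_{y,z}\vartheta(y)\vartheta(z)g(y,z)^2\le2\beta I .$$
Therefore $I\le\sum\vartheta f^2\le(2\beta I)^{1/2}\mathcal E(f)$, which gives (4.3).

*Step 2. Hole filling.* We adapt Widman's argument [24] to show that there is $\alpha\in(0,1/2)$ such that, if $y$ is $\ell'$-good,
$$\rho(x,y)\lesssim(\ell'/R')^{2\alpha}p(y),\qquad R':=\min\{|x-y|,\xi\}.\tag{4.4}$$
We may assume that $\ell'\le cR'$. By (2.7),
$$P(z):=\frac{\rho(x,z)\phi(z)^2b(z,y)}{2\beta g(x,y)}$$
is a probability measure. By (2.1), $P(y)\ge\rho(x,y)/(2p(y))$.

For $\ell'\le r\le cR'$, let $\Theta_r(z):=(b(z,\cdot))_{B_r(y)}/b(z,y)$. Averaging (2.7) over $B_r(y)$ and applying Lemma 2.5(iii) to $g_x$, we obtain
$$\sum_zP(z)\Theta_r(z)\ge1-C(r/R')^\gamma .$$
Let $d(z):=\max\{|z-y|,\ell'\}$. There are two cases.

- If $d\le8r$, Lemma 2.5(i) and (iv) give $\Theta_r\lesssim\dfrac{r^{-2}+s/r}{d^{-2}+s/d}\lesssim d/r$.
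- If $d>8r$, Lemma 2.5(iii) gives $\Theta_r\le1+C(r/d)^\gamma+C(r/R')^\gamma$.

We apply these bounds at the radius $C_0r$, with $C_0$ so large that $\Theta_{C_0r}\le1/2$ on $\{d\le r\}$. After decreasing $c$, we get
$$P(d\le r)\lesssim\sum_{d(z)>r}P(z)\big(r/d(z)\big)^\gamma+(r/R')^\gamma .$$
The right side equals $r\,Y'(r)/\gamma$ almost everywhere, where
$$Y(r):=\sum_zP(z)\min\{1,(r/d(z))^\gamma\}+(r/R')^\gamma .$$
Hence $rY'\ge2\alpha Y$ for some absolute $\alpha\in(0,1/2)$. Since $Y\le2$, integration gives $P(y)\le Y(\ell')\lesssim(\ell'/R')^{2\alpha}$. This is (4.4).

*Step 3. The second estimate in (2.10).* Let $S=\{R\le|y-x|<2R\}$ with $R\ge\ell$. In (4.3) take $f=\zeta\max_S\sqrt{g_x}$, where $\zeta$ is a cut-off function for $B_{2R}(x)$. We have $\mathcal E(\zeta)\lesssim R(1+\tau R)^2$. By Lemma 2.5(ii), $\mathcal E(f)\lesssim(1+\tau R)^{-4}$.

All sites of $S$ are $\sqrt{2\ell R}$-good. So (4.3) and (4.4) give
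$$\sum_{y\in S}\rho(x,y)^2\lesssim\Big(\frac{\sqrt{\ell R}}{\min\{R,\xi\}}\Big)^{2\alpha}(1+\tau R)^{-8}\lesssim(\ell/R)^\alpha .$$
It remains to sum over dyadic annuli.

*Step 4. The first estimate in (2.10).* By Step 3, we need only consider $B_\ell(x)$. There $\phi^{\pm2}\lesssim\ell$, and hence $g_x\lesssim\ell$.

For the level set $S=\{\lambda/2<g_x\le\lambda\}$, take $f=(2/\lambda)^{1/2}(g_x\wedge\lambda)$. By (4.2), $\mathcal E(f)\le2$, so (4.3) gives $\sum_S\rho(x,y)^2\lesssim1$. The set $\{g_x>\ell^{-3}\}$ is covered by $O(\log\ell)$ such level sets. On the rest of $B_\ell(x)$ we have $\rho(x,\cdot)\lesssim\phi^2g_x\lesssim\ell^{-2}$, which contributes $O(1)$.

*Step 5. Proof of (2.11).* Let $\psi(z):=\min\{1,(\ell/|z|)^{\alpha/2}\}$. For $\ell$-regular $x$ and $x'$, (2.8) and (2.10) give
$$\rho(x,y)\lesssim\psi(x-y),\qquad\sum_y\rho(x,y)\rho(x',y)\lesssim\psi(x-x')\log\ell .$$
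For the second bound, note that each $y$ is at distance at least $|x-x'|/2$ from $x$ or from $x'$. A dyadic decomposition gives $\sum_x\nu(x)\psi(x-y)\lesssim(\ell/r)^{\alpha/2}$ for all $y$, and (2.11) follows. ∎

### 4.3. Proof of Lemma 2.7

Let $\bar g(x):=\langle g(0,x)\rangle$, and let $q$ be a large exponent depending only on $\alpha$ and $\gamma$. We repeatedly discard events on which $\ell_*$ exceeds a fixed positive power of the scale under consideration. By Proposition 2.1 and $g(y,z)\lesssim\phi(y)^{-2}$, their contribution is smaller than any prescribed negative power of that scale.

In particular, Lemma 2.5 gives $\langle g(0,x)^2\rangle^{1/2}\lesssim(1+|x|)^{-1}$ for all $x$, and $\bar g(x)\gtrsim(1+|x|)^{-1}$ for $|x|\le c\xi$.

*Step 1. Concentration of averages of $g$.* Let $t\ge\ell_0$, $f_y:=\mathbf 1_{B_t(y)}/|B_t|$ and $v_y:=\mathcal L^{-1}f_y$. We claim that $X:=\sum f_0v_x$ satisfies
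$$\langle|X-\langle X\rangle|^q\rangle^{1/q}\lesssim t^{-1-\alpha/9}.\tag{4.5}$$
By polarization, it suffices to treat $Q=\sum f\mathcal L^{-1}f$ with $f=f_0\pm f_x$.

Regard $k(y)$ as the conductance of an edge from $y$ to a ground vertex. Let $E_i$ be the energy of $\mathcal L^{-1}f$ on the edge $i$. If each conductance is multiplied by $e^{\Delta_i}$, the Dirichlet and Thomson principles give
$$-\sum_iE_i(e^{\Delta_i}-1)\le Q'-Q\le\sum_iE_i(e^{-\Delta_i}-1).$$
With (2.9) and $\rho(z,z)\ge1$, this yields $\mathcal V[Q]\lesssim\|\Gamma(v_0)\rho\|_2^2+\|\Gamma(v_x)\rho\|_2^2$. By Lemma 2.3 and Proposition 2.1, it suffices to show that
$$\|\Gamma(v_0)\rho\|_2\lesssim\ell^4t^{-1-\alpha/9},\qquad\ell:=\ell_*(0).$$

Suppose that $\ell\le t$. Then Lemma 2.5(i) and (ii) give $v_0(y)\lesssim(t+|y|)^{-1}$. For $R=2^jt$, let $\nu_R$ be the restriction of $\Gamma(v_0)$ to $B_{2R}\setminus B_R$, or to $B_{2t}$ if $j=0$. Its support consists of $C\sqrt{\ell R}$-regular sites. By (4.1), it has mass $\lesssim1/R$ and gives mass $\lesssim t'/R^2$ to balls of radius $t'\ge C\sqrt{\ell R}$. Hence (2.11) gives
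$$\|\nu_R\rho\|_2\lesssim R^{-1}(\ell/R)^{\alpha/8}\sqrt{\log R},$$
and we sum over $j$.

Suppose that $\ell>t$. Then $\Gamma(v_0)$ has total mass $\lesssim\max_{y\in B_t}g(y,y)\lesssim\ell$, and mass $\lesssim1/R$ on dyadic annuli of radius $R\ge4\ell$. Since $\|\rho(y,\cdot)\|_2^2\lesssim\log(\ell+|y|)$, we get $\|\Gamma(v_0)\rho\|_2\lesssim\ell^2\le\ell^4t^{-2}$.

*Step 2. Concentration of $g$.* For $C\le|x|\le\xi$, take $t=|x|^{1-\alpha/20}$. If $\ell_*(0),\ell_*(x)\le t$, then Lemma 2.5(ii) and (iii), applied in each variable, give $|g(0,x)-X|\lesssim|x|^{-1}(t/|x|)^\gamma$. With (4.5) and $\alpha':=\gamma\alpha/20$, we obtain
$$\langle|g(0,x)-\bar g(x)|^q\rangle^{1/q}\lesssim(1+|x|)^{-1-\alpha'}\qquad\text{for }|x|\le\xi .\tag{4.6}$$

*Step 3. Identification of $\bar g$.* We show that, if $\alpha_1$ is small enough,
$$\big|\,|x|\bar g(x)-A\big|\lesssim\omega\qquad\text{for }\omega D\le|x|\le4D .\tag{4.7}$$
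Let $\vartheta$ be a smooth radial probability density on $\mathbb R^3$, centered at $x$ and of width $\omega^{1+1/\gamma}D$. Let $\zeta$ be its Newtonian potential, cut off between the radii $D/\omega$ and $2D/\omega$. Then $\zeta(0)=(4\pi|x|)^{-1}$, and $|\nabla^j\zeta|\lesssim\omega^{-C}D^{-1-j}$ for $j\le3$.

By Lemma 2.5(iii), $\bar g$ varies by $O(\omega/|x|)$ on the support of $\vartheta$. The cut-off adds $O((\omega/D)^3)$ to the continuum Laplacian $\Delta\zeta$. Hence
$$-\sum_z\bar g(z)\Delta\zeta(z)=\bar g(x)+O(\omega/|x|).\tag{4.8}$$

We compute this sum in a second way. Let $\chi:=\max\{1/D,\tau D\}$ and $r:=\chi^{\alpha'/8}D$. Let $g^r$ be the Dirichlet Green function of $\mathcal L$ in $B_r$, and let $\pi$ be the corresponding harmonic measure seen from $0$. Then
$$g(0,z)-\sum_y\pi(y)g(y,z)=g^r(0,z).$$
We multiply by $\zeta(z)$, sum over $z$ and take expectations. Replacing $g(y,z)$ by $\bar g(z-y)$ costs at most
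$$\Big\langle\max_{y\in B_{r+1}}\sum_z|\zeta(z)|\,|g(y,z)-\bar g(z-y)|\Big\rangle\lesssim r^{3/q}\omega^{-C}D^{1-\alpha'}\le\omega^{-C}D^{1-\alpha'/2},$$
by (4.6). Up to this error,
$$\sum_z\bar g(z)\Big(\zeta(z)-\sum_y\langle\pi(y)\rangle\zeta(z+y)\Big)=\sum_z\langle g^r(0,z)\rangle\zeta(z).$$

The measure $\langle\pi\rangle$ has mass $1-\sum_z\langle k(z)g^r(0,z)\rangle=1-O(\tau^2r^2)$. By lattice symmetry, it has mean zero and second moment matrix $\Sigma\,\mathrm{Id}$, with $\Sigma\sim r^2$. Also, $T_r:=\sum_z\langle g^r(0,z)\rangle\lesssim r^2$. Taylor expansion of $\zeta$ on both sides gives
$$-\sum_z\bar g(z)\Delta\zeta(z)=\frac{2T_r}\Sigma\zeta(0)+O\Big(\frac{\omega^{-C}}D\Big[\frac rD+\tau^2D^2+\frac{D^2}{r^2}D^{-\alpha'/2}\Big]\Big).$$
The bracket is $\lesssim\chi^{\alpha'/8}$, and the exponent $C$ depends only on $\gamma$. Since $\omega=\chi^{\alpha_1}$, the error is $O(\omega/D)$ for small $\alpha_1$.

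Comparison with (4.8) proves (4.7) with $A=T_r/(2\pi\Sigma)$, which does not depend on $x$. The two-sided bounds on $\bar g$ give $A\sim1$.

*Step 4. Conclusion.* We may assume that $\alpha_1\le\alpha'/4$. If $|y-z|\ge\omega D\ge\sqrt D$, then $|y-z|^{-\alpha'}\le\omega D^{-\alpha'/4}$. By (4.6), (4.7) and a union bound, (2.12) fails with probability $\lesssim D^{6-q\alpha'/4}\le D^{-10}$. The statement on good sites follows from Proposition 2.1. ∎

## 5. Proofs of the other auxiliary lemmas

### 5.1. Proofs of Lemmas 2.1 and 2.2

The change of variables leading to (2.1) is valid with any constant $M>0$, so we may take $M=1$ for Lemma 2.1.

For a solution of (1.1), $G$ is nonnegative, decays exponentially and has diagonal bounded below. Hence $u$ is bounded, and it is a fixed point of
$$\mathcal T(u)(x):=\tfrac12\log\beta-\tfrac12\log\big(s+g(x,x)\big).$$
Conversely, a bounded fixed point yields the solution $V=(\tau^2-L_J\phi)/\phi$.

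The map $\mathcal T$ is smooth on $\ell^\infty$. Its derivative is the nonnegative matrix
$$\frac{\Gamma(g_x)(y)}{2(s+g(x,x))},$$
which equals $\Pi$ at a fixed point. The row sums are at most $g(x,x)/(s+g(x,x))$, and $g(x,x)\le\tau^{-2}e^{-u(x)}$ by (2.2).

For all large $U$, it follows that $\mathcal T$ maps $\{\|u\|_\infty\le U\}$ into itself and is a strict contraction there. This gives existence, uniqueness and measurability. The implicit function theorem gives smoothness, and $\rho=(1-\Pi)^{-1}$ on $\ell^\infty$. Since $\mathcal T$ is nondecreasing in $u$ and in $J$, the fixed point is nondecreasing in $J$. This proves Lemma 2.1.

For constant couplings $j$, (1.1) reads $m^2+T(jL_1+h/m)^{-1}(0,0)=1$. Let $(j,T,h)\to(1,T_0,0)$. If $m$ had a positive limit point, then $h/m\to0$ along a subsequence, and the equation would force $m\to0$ along it. So $m\to0$, and the equation then gives $h/m\to0$. Comparison with $j=1\pm\varepsilon$ proves Lemma 2.2. ∎

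### 5.2. Proof of Lemma 2.4

*Step 1. Proof of (2.7) and (2.8).* The identity $\mathcal L(f^2)=2f\mathcal Lf-\Gamma(f)$ and (2.1) give
$$\mathcal L\,b(y,\cdot)=2\big(s+g(y,y)\big)\delta_y-\Gamma(g_y)=\frac{2\beta}{\phi(y)^2}\big(\delta_y-\Pi(y,\cdot)\big).$$
Thus $\phi^2b(\cdot,z)=2\beta(1-\Pi)g_z$, and applying $\rho$ gives (2.7). Keeping only the term $y=z$, and using $\phi(z)^2b(z,z)\ge\beta g(z,z)$, gives (2.8).

*Step 2. The first derivative.* Let $z\in e$, and let dots denote derivatives in $\log J(e)$. We again regard $k$ as conductances to a ground vertex. Let $E_i$ be the energy of $g_x$ on the edge $i$, and set $R:=s+g(x,x)$ and $\pi(x):=E_e/(2R)$.

Then $\sigma:=\dot u$ satisfies $\sigma=\Pi\sigma+\pi$. Since $\pi\le\Pi(\cdot,z)$,
$$0\le\sigma(x)=(\rho\pi)(x)\le\rho(x,z)\le2 .$$

*Step 3. The second derivative.* Let $c_i$ be the logarithm of the conductance of the edge $i$. Thus $\dot c_i=\sigma(y)+\sigma(y')+\mathbf 1_{\{i=e\}}$ on a lattice edge $\{y,y'\}$, and $\dot c_i=\sigma(y)$ on the ground edge at $y$. Set
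$$S:=\sum_iE_i\dot c_i^2,\qquad Q:=\sum(\dot{\mathcal L}g_x)\,\mathcal L^{-1}(\dot{\mathcal L}g_x)=\sup_f\frac{\big(\sum f\dot{\mathcal L}g_x\big)^2}{\mathcal E(f)}.$$
The Cauchy–Schwarz inequality gives $Q\le S$. The choice $f=g_x$ gives $Q\ge\dot R^2/R=4R\sigma(x)^2$.

Since $\ddot R=-\sum_iE_i\ddot c_i-S+2Q$ and $u(x)=\frac12\log(\beta/R)$, we get
$$\big|(1-\Pi)\ddot u\big|=\Big|\frac S{2R}-\frac QR+2\sigma^2\Big|\le\frac S{2R}-2\sigma^2 .$$
As $\sigma\le2$, on a lattice edge we have $\dot c_i^2\le2\sigma(y)^2+2\sigma(y')^2+9\cdot\mathbf 1_{\{i=e\}}$. Hence $S/(2R)\le2\Pi(\sigma^2)+9\pi$, and
$$\big|(1-\Pi)\ddot u\big|\le-2(1-\Pi)(\sigma^2)+9\pi .$$
Applying the nonnegative kernel $\rho$, we find $|\dot\sigma|\le-2\sigma^2+9\sigma\le9\sigma$.

So $\sigma(x)$ changes by at most a bounded factor as $J(e)$ ranges over $[1-\varepsilon,1+\varepsilon]$. With Step 2, this proves (2.9). ∎

### 5.3. Proof of Lemma 2.8

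Constants may depend on $K$. We propagate a bound on the averages of $w$ from the scale $\xi$ downward.

Let $R_0$ be the largest dyadic number below $c_0\xi$, and let $R_1$ be a large dyadic constant. We choose $c_0$ and $R_1$ so that $\omega(D)$ is small for $R_1\le D\le R_0$. If $R_0<R_1$, the claim follows from (3.6).

Let $\mathcal R\ge R_1$ be the smallest dyadic number such that $\mathcal G_D$ holds for all dyadic $D\in[\mathcal R,R_0]$. Then $\mathbb P(\mathcal R>t)\lesssim t^{-10}$. By (3.6), the event $\{\mathcal R>R_0\}$ contributes $O(\tau^5)$ to $\langle w^2\rangle$. It therefore suffices to prove that
$$w(0)\lesssim\mathcal R^3\tau\qquad\text{if }\mathcal R\le R_0 .\tag{5.1}$$

We average with the Poisson kernel $p_r(x):=\pi^{-2}r(r^2+|x|^2)^{-2}$. Set
$$W(r):=\sum_{|z|\le R_0}w(z)p_r(z),\qquad r_D:=\sqrt{\omega(D)}\,D,\qquad\mathcal N_D:=\tau+\sup_{r\ge r_D}W(r).$$
In Steps 1–3 we fix a dyadic $D\in[\mathcal R,R_0]$ and write $\mathcal N=\mathcal N_D$. Then
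$$w(B_t)\lesssim\mathcal Nt^3\qquad\text{for }r_D\le t\le R_0 .\tag{5.2}$$
In this proof, "harmonic" refers to $L_a$.

*Step 1. Harmonic functions are almost affine.* Let $H$ be harmonic with $|H|\le1$ in $B_{D/8}$. We claim that there is an affine function $P$ with $|P(0)|+D|\nabla P|\lesssim1$ and
$$|H(y)-P(y)|\lesssim|y|^2/D^2+\omega\qquad\text{on }B_{D/100}.\tag{5.3}$$
Let $\zeta$ equal $1$ on $B_{D/32}$, vanish outside $B_{D/16}$, and be harmonic in between. Then $\|L_a\zeta\|_1=2\sum a|\nabla\zeta|^2\lesssim D$.

By the product rule and (4.1), $\nu:=L_a(\zeta H)$ satisfies $\|\nu\|_1\lesssim D$. It is supported in $B_{D/15}\setminus B_{D/33}$. We have $\zeta H=\mathcal L^{-1}\nu+\mathcal L^{-1}(k\zeta H)$, and the last term is $O(\tau^2D^2)$ by Lemma 2.5(i). So (2.12) gives
$$H(y)=A\sum_z\frac{\nu(z)}{|y-z|}+O(\omega)\qquad\text{on }B_{D/100}.$$
Taylor expansion yields (5.3).

*Step 2. The potential of nearby sources is almost affine.* Let $n(y):=\sum_{|z|\le D}w(z)b(z,y)$. We claim that there is an affine $P$ with $|P(0)|+D|\nabla P|\lesssim\mathcal ND$ and
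$$|n(y)-P(y)|\lesssim\mathcal N\big(|y|^2/D+\omega D\big)\qquad\text{on }B_{D/100}.\tag{5.4}$$
By (2.13), $1-n$ is the potential of the sources $|z|>D$. For such $z$, let $\tilde g_z$ be harmonic in $B_{D/4}$ and equal to $g_z$ outside. Inside, $\mathcal L(\tilde g_z-g_z)=k\tilde g_z$. Lemma 2.5(i) and (iii) then give $0\le\tilde g_z-g_z\lesssim\tau^2D^2g_z$.

Consequently $\Phi:=\sum_{|z|>D}w(z)(\tilde g_z^2+2s\tilde g_z)$ satisfies
$$0\le\Phi-(1-n)\lesssim\tau^2D^2\le\omega\mathcal ND .\tag{5.5}$$
Moreover, $\Phi$ is subharmonic in $B_{D/4}$ and equals $1-n$ outside. Hence $\Phi\le1$.

By (5.2), Lemma 2.5(i) and $sD\lesssim1$, there is $y_0\in B_{D/16}$ with $n(y_0)\lesssim\mathcal ND$. Consider the harmonic function
$$\mathbf q(y):=\big(\tilde g_z(y)-\tilde g_z(y_0)\big)_{|z|>D},$$
with values in the Hilbert space $\ell^2(w)$. Expanding the squares shows that $E:=1-\Phi+\|\mathbf q\|^2$ is harmonic in $B_{D/4}$. It is nonnegative, and $E(y_0)\le n(y_0)$. By Harnack's inequality,
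$$\|\mathbf q\|^2\le E\lesssim\mathcal ND\qquad\text{on }B_{D/8}.$$

Applying Step 1 to the scalar products of $\mathbf q$ with unit vectors, we get
$$\|\mathbf q(y)-\mathbf q(0)\|^2\lesssim\mathcal ND\,(|y|/D+\omega)^2\qquad\text{on }B_{D/100}.$$
Finally, $1-\Phi+\|\mathbf q-\mathbf q(0)\|^2$ is harmonic and $O(\mathcal ND)$ in $B_{D/8}$. Step 1 for this function, together with (5.5), gives (5.4).

*Step 3. Estimate of $W'$.* For $x\in\mathbb R^3$, let $[x]$ be a nearest site, and set
$$U(x):=\sum_{|z|\le D}w(z)|x-z|^{-2}.$$
By (5.2), the mean of $U$ over $\{|x|\le t\}$ is $\lesssim\mathcal ND$ for all $t\ge r_D$.

For $r_D\le t\le D/200$, the mean of $|n([x])-A^2U(x)|$ over this ball is $\lesssim\omega\mathcal ND$. Indeed:

- Pairs with $|x-z|\ge2\omega D$ produce a relative error $O(\omega)$ in $g^2$, by (2.12).
- Closer pairs involve only $z\in B_{3t}$. For each such $z$, both $g([x],z)^2$ and $|x-z|^{-2}$ have integral $O(\omega D)$ over $\{|x-z|<2\omega D\}$, the former by Lemma 2.5(i). We then use (5.2).
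- The remaining part of $b$ satisfies $2sg\le sD(g^2+D^{-2})$, and $sD\lesssim\omega$.

With (5.4), we obtain
$$t^{-3}\int_{|x|\le t}|A^2U-P|\,dx\lesssim\mathcal N\big(t^2/D+\omega D\big).\tag{5.6}$$
This also holds for $t>D/200$, by the bounds on $U$ and $P$ alone.

The Fourier transforms of $p_r$ and $|x|^{-2}$ are $e^{-r|\cdot|}$ and $2\pi^2|\cdot|^{-1}$. Hence $|x|^{-2}*\Delta p_r=2\pi^2\partial_rp_r$. Furthermore, $|\Delta p_r|\lesssim r(r+|x|)^{-6}$, and $\Delta p_r$ annihilates affine functions. For $r_D\le r\le4r_D$, summing (5.6) over $t=2^jr$ gives
$$\Big|r\sum_{|z|\le D}w(z)\partial_rp_r(z)\Big|=\frac r{2\pi^2A^2}\Big|\int(A^2U-P)\,\Delta p_r\,dx\Big|\lesssim\mathcal N\Big(\frac rD+\frac{\omega D}r\Big).$$
The sources $D<|z|\le R_0$ contribute $O(\mathcal Nr/D)$, by (5.2) and $|r\partial_rp_r(z)|\lesssim r|z|^{-4}$. Therefore
$$|rW'(r)|\lesssim\sqrt{\omega(D)}\,\mathcal N_D\qquad\text{for }r_D\le r\le4r_D .\tag{5.7}$$

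*Step 4. Conclusion.* Since $r_D\le r_{2D}\le4r_D$, (5.7) gives
$$\mathcal N_D\le\mathcal N_{2D}+C\sqrt{\omega(D)}\,\mathcal N_D .$$
Each factor $C\sqrt{\omega(D)}$ is at most $1/2$, and their sum over dyadic $D\in[R_1,R_0]$ is bounded. Thus $\mathcal N_{\mathcal R}\lesssim\mathcal N_{2R_0}$.

By (2.13) at $z=0$ and Lemma 2.5(iv), $w(B_{R_0})\lesssim R_0^2$. Since $r_{2R_0}\sim\xi$, this gives $\mathcal N_{2R_0}\lesssim\tau$. Now (5.2) with $D=t=\mathcal R$ yields (5.1). ∎

## Appendix: Heuristics for (2.10)

This formal computation is not used in the proofs. At the critical point of the pure model, $\phi\equiv1$, $s=0$ and $g(y,z)\approx(4\pi|y-z|)^{-1}$. Up to constants, (2.7) then reads
$$\sum_y\rho(0,y)|y-z|^{-2}\approx|z|^{-1}.$$
The Fourier transform gives $\rho(0,y)\approx C|y|^{-2}$, so that $\sum_{|y|\ge R}\rho(0,y)^2\approx C/R$.

To first order, the disorder at distance $R$ therefore changes $\log m(0)$ by $\varepsilon R^{-1/2}$. This is the ratio $\varepsilon R^{-3/2}/R^{-1}$ in Harris's argument. Lemma 2.6 replaces $R^{-1}$ by $R^{-\alpha}$, which suffices because it is still summable over dyadic scales.
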